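\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tn}{|\!|\!|}

\title{Analysis of an optimal preconditioner for XFEM\\ with crack tip enrichment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the extended finite element method (XFEM) for linear elasticity with a straight crack
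in two dimensions, or a planar crack with a straight front in three dimensions. The method is
the standard one: linear elements on an unfitted mesh, Heaviside enrichment along the crack,
and four branch functions at every node within a distance $R$ of the front. Its basis is almost
linearly dependent. We construct a preconditioner for which the condition number is bounded
independently of the mesh size $h$, of $R$, and of the position of the crack in the mesh.
Apart from two standard Poisson-type preconditioners, one application costs $O(N\log N)$
operations for $N$ unknowns. The XFEM space is split into a piecewise linear space and a space
of enrichment functions that vanish at the nodes. On an unstructured mesh, the second block is
shown to be equivalent, up to nodal corrections, to a rotation invariant problem on a polar
grid, which is solved by fast Fourier transforms. We also prove that without such a global
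correction, additive Schwarz methods with blocks of bounded size have a condition number of
order at least $(R/h)^2$.
\end{abstract}

\section{Introduction}
The extended finite element method \cite{BB,MDB,SMMB} is a standard tool in computational
fracture mechanics, cf.\ the review \cite{FB}. The mesh ignores the crack. The displacement
jump is represented by Heaviside functions, and the singularity at the crack front by four
\emph{branch functions}, multiplied by nodal basis functions. To obtain the optimal rate of
convergence one adds the branch functions at all nodes within a fixed distance $R$ of the
front. This \emph{geometrical enrichment} was introduced in \cite{Bechet,Laborde}, and an error
analysis is given in \cite{NRC}. Already in \cite{Bechet,Laborde} it was observed that the
stiffness matrices are extremely ill-conditioned. Away from the front the branch functions are
smooth, and the enriched basis is almost linearly dependent.

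One response has been to change the discretization. Examples are the gathering of degrees of
freedom \cite{Laborde}, cut-off functions \cite{CLR}, vector valued enrichment \cite{CMM},
quasi-orthogonalized enrichment \cite{ABC}, and stable generalized finite element methods
\cite{ZBB,CZBB}. The usual aim is a condition number $O(h^{-2})$ after scaling. Another
response has been to keep the space and to precondition, by nodal orthogonalization
\cite{Bechet} or by domain decomposition \cite{MB,BV,CC}. To our knowledge, no preconditioner
of nearly linear cost has been proved to give a bounded condition number for geometrical
enrichment, even for a straight crack in two dimensions. Bounds of this type are available for
unfitted discretizations of interface and fictitious domain problems \cite{LR,GR}, where there
are no branch functions. For the related difficulties caused by small cuts we refer to
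\cite{Prenter,Voet}.

In this paper we solve the preconditioning problem for the \emph{unmodified} XFEM space, for a
planar crack with a straight front and an arbitrary quasi-uniform simplicial mesh in two or
three dimensions. The main result, Theorem~\ref{thm:main}, gives a condition number bound that
is independent of $h$, of $R$ and of the way in which the crack cuts the mesh. No stabilization
is added and no basis function is removed.

Our starting point is the idea of Gro\ss{} and Reusken \cite{GR}, which builds on \cite{LR}.
They write a CutFEM space as the sum of a standard global space and a space of local
corrections, on which the energy behaves like a scaled $L^2$ norm. They prove that this
splitting is stable and precondition the two blocks separately. We do the same, with the
shifted branch enrichments as corrections. In \cite{GR} the correction block is well
conditioned after diagonal scaling. Here this fails, and no choice of small blocks repairs it
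(Proposition~\ref{prop:lower}).

The new step is the treatment of this block. On each simplex the enrichment coefficients define
an affine map with values in the span of the branch functions. We show that the energy controls
the difference of these maps on neighboring simplices, in a local norm that carries all the
degeneracy of the basis. Neither this norm nor the resulting description of the energy refers
to the mesh. We can therefore move the problem to a polar grid. Since the span of the branch
functions is invariant under rotations about the front, Fourier transforms reduce the polar
problem to block tridiagonal systems. The almost dependent modes never have to be identified.

Several tools are borrowed. The transfer between grids follows the fictitious and auxiliary
space methods \cite{Nep,Xu}. The limit of rescaled spaces in Lemma~\ref{lem:scale} is the
``least space'' of de Boor and Ron \cite{dBR}, and the polar solver is modeled on fast Poisson
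solvers for the disk \cite{SS}. The treatment of the Heaviside functions adapts arguments of
\cite{LR,GR}.

Section~\ref{sec:xfem} describes the discretization and Section~\ref{sec:mat} its matrix form.
Section~\ref{sec:norm} contains the local norm equivalences, from which the stable splittings
of Section~\ref{sec:split} are derived. The preconditioner is presented in
Section~\ref{sec:prec} and the lower bound in Section~\ref{sec:lower}.

\section{XFEM for crack problems}\label{sec:xfem}
Let $D'\subset\R^2$ be a bounded open convex polygon that contains the origin. We put $D=D'$
if $d=2$ and $D=D'\times(0,L)$ if $d=3$. For $d=2$, every reference to a third coordinate is to
be ignored. The polar coordinates of $(x_1,x_2)$ are denoted by $(r,\theta)$, and we write
$r(x)$ if the point matters. The crack, its front and the ligament are
\[
 \Gamma=\{x_1\le0,\ x_2=0\},\qquad S=\{x_1=x_2=0\},\qquad
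 \Sigma=\{x_1\ge0,\ x_2=0\}\cap\overline D .
\]
The body is $\Omega=D\setminus\Gamma$, on which $\theta\in(-\pi,\pi)$. Its two halves
$D^\pm=D\cap\{\pm x_2>0\}$ are convex. We write $\|\cdot\|_\omega$ for the norm of
$L^2(\omega)$ and $\|\cdot\|_1$ for the norm of $H^1(\Omega)$. Derivatives are always taken
off $\Gamma$.

The model problem is linear elasticity with traction free crack faces and an elastic support.
Its bilinear form is
\begin{equation}\label{eq:elast}
 A(u,v)=(\mathbb C\varepsilon(u),\varepsilon(v))_\Omega+(\rho u,v)_{\partial D},
 \qquad u,v\in H^1(\Omega)^d .
\end{equation}
Here $\mathbb C$ is a bounded, uniformly positive definite elasticity tensor, and the bounded
function $\rho\ge0$ is positive on an open part of $\partial D$. By Korn's inequality on
$D^\pm$ and the usual compactness argument, $A(u,u)$ is equivalent to $\|u\|_1^2$. This is the
only property of $A$ that we use.

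Let $\mathcal T_h$ belong to a shape regular, quasi-uniform family of conforming simplicial
meshes of $D$, with maximal diameter $h$. The nodes are $x_i$, the hat functions are
$\lambda_i$, and $\omega_i$ is the closed support of $\lambda_i$. We assume that no node lies
on the plane $\{x_2=0\}$. Nodes may be arbitrarily close to it.

The Heaviside enrichment uses the nodes whose support is completely cut,
\[
 I_\Gamma=\{\,i:\ \omega_i\cap\Gamma\ne\emptyset,\ \omega_i\cap S=\emptyset\,\}.
\]
For $i\in I_\Gamma$ and $x\in\omega_i\setminus\Gamma$, let $\sigma_i(x)=-1$ if the segment
from $x_i$ to $x$ meets $\Gamma$, and $\sigma_i(x)=1$ otherwise. For $i\notin I_\Gamma$ let
$\sigma_i=1$. With the cut basis functions $\lambda_i^\Gamma=\frac12(1-\sigma_i)\lambda_i$ we
define
\[
 V^H=\operatorname{span}\{\lambda_i\}+\operatorname{span}\{\lambda_i^\Gamma: i\in I_\Gamma\}
 \subset H^1(\Omega).
\]
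The standard branch functions span the space
\begin{equation}\label{eq:F}
 \begin{split}
 \F&=\sqrt r\,\operatorname{span}\{\sin\tfrac\theta2,\ \cos\tfrac\theta2,\
 \sin\tfrac\theta2\sin\theta,\ \cos\tfrac\theta2\sin\theta\}\\
 &=\sqrt r\,\operatorname{span}\{\sin\tfrac\theta2,\ \cos\tfrac\theta2,\
 \sin\tfrac{3\theta}2,\ \cos\tfrac{3\theta}2\}.
 \end{split}
\end{equation}
Let $R\ge2h$ be such that the closed disk of radius $R+2h$ about the origin lies in $D'$, and
let $I_R=\{i: r(x_i)\le R\}$. The XFEM discretization is the Galerkin method for
\eqref{eq:elast} in $(V_h)^d$, where
\begin{equation}\label{eq:V}
 V_h=V^H+\operatorname{span}\{\lambda_if:\ i\in I_R,\ f\in\F\}.
\end{equation}

\begin{remark}\label{rem:F}
Sections~\ref{sec:mat}--\ref{sec:prec} apply to any finite dimensional space $\F$ of real
analytic functions of $(r,\theta)\in(0,\infty)\times\R$ with the following properties:
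\begin{itemize}
\item[(F1)] $f(r,\theta+2\pi)=-f(r,\theta)$ for all $f\in\F$;
\item[(F2)] $\F$ is invariant under $(r,\theta)\mapsto(tr,\theta+\alpha)$ for all $t>0$,
 $\alpha\in\R$;
\item[(F3)] on the slit unit disk each $f\in\F$ is bounded and has a square integrable
 gradient.
\end{itemize}
For instance, one may add pairs $r^\beta\cos\nu\theta$, $r^\beta\sin\nu\theta$ with $\beta>0$
and $\nu\in\frac12+\mathbb Z$, as they occur in the higher order terms of the crack tip
expansion.
\end{remark}

The constants in $\lesssim$ and in the two-sided relation $\sim$ may depend on $D$, $\F$, the
shape regularity and quasi-uniformity constants, and a parameter $\Lambda$ where one is
specified. They do not depend on $h$, $R$ or the position of the mesh relative to $\Gamma$.

\section{The discrete problem in matrix form}\label{sec:mat}
We use a shifted form of the enrichment, cf.\ \cite{ZB,FB}. For $f\in\F$ and
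$g=(g_i)\in\F^{I_R}$ put
\[
 \psi_i(f)=\lambda_i\big(f-\sigma_if(x_i)\big),\qquad
 \Psi g=\sum_{i\in I_R}\psi_i(g_i),\qquad W=\Psi(\F^{I_R}).
\]
Since $\sigma_i\lambda_i\in V^H$, we have $V_h=V^H+W$. The functions in $W$ vanish at all
nodes. We set $g_i=0$ for $i\notin I_R$.

Let $\cA$ be the space of affine maps $a:\R^d\to\F$. For $a\in\cA$ the value $a(\xi)$ is a
function of $x$, and we denote the restriction to the diagonal by
\[
 a^\flat(x)=\big(a(x)\big)(x).
\]
The functions $a^\flat$ form the space $\Y=\operatorname{span}\{\ell f:\ell\in\cP_1,\
f\in\F\}\supset\F$, where $\cP_n$ denotes the polynomials of degree at most $n$ on $\R^d$.
Given $g$ and a simplex $T$, let $a_T\in\cA$ be the affine map with $a_T(x_i)=g_i$ at the
vertices of $T$. Then
\begin{equation}\label{eq:PsiT}
 \Psi g=a_T^\flat-\sum_{x_i\in T}\lambda_i\,\sigma_i\,a_T^\flat(x_i)\qquad\text{on }T .
\end{equation}

Fix a basis $(F_l)$ of $\F$. By Theorem~\ref{thm:split}, the functions $\lambda_i$,
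$\lambda_i^\Gamma$, $\psi_i(F_l)$ form a basis of $V_h$. It is obtained from the unshifted
basis by a sparse triangular transformation. Let $\bA$ be its Gram matrix in $H^1(\Omega)$,
with diagonal blocks $\bA_0$ for $V^H$ and $\bA_1$ for $W$. The stiffness matrix of
\eqref{eq:elast} is spectrally equivalent to the block diagonal matrix with $d$ copies of
$\bA$. It is therefore enough to precondition $\bA$.

\begin{remark}\label{rem:kernel}
For the space \eqref{eq:F} the map $a\mapsto a^\flat$ is not injective, cf.\ \cite{Fries,CMM}.
For example,
\begin{equation}\label{eq:astar}
 a^*(\xi)=\sqrt r\,\cos\tfrac\theta2\,(\xi_2\cos\theta-\xi_1\sin\theta)\in\F
\end{equation}
satisfies $(a^*)^\flat=0$. Slowly varying multiples of $a^*$ give coefficient vectors of very
small energy. They are spread over the whole enriched region.
\end{remark}

\section{Local norm equivalences}\label{sec:norm}
On a ball that does not meet $S$, a function in $\Y$ has two analytic branches, which differ
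by a sign because of (F1). We always use one of them; the choice is irrelevant. Up to this
sign, $\F$ and $\Y$ are invariant under dilations, rotations about $S$ and translations along
$S$. No nonzero element of $\Y$ is affine on an open set, since continuation around $S$ would
change its sign.

Fix $\Lambda\ge5$. A closed ball is called \emph{admissible for $y\in\R^d$} if it lies in
$\overline B(y,\Lambda h)$ and if both its radius and its distance from $S$ are at least
$h/\Lambda$. The first lemma shows that $\Y$ satisfies the same local estimates as a space of
polynomials, uniformly in the distance from the front.

\begin{lemma}\label{lem:scale}
Let $h=1$ and let $B'$ be admissible for $y$.
\begin{itemize}
\item[(i)] If $r(y)\ge2\Lambda$, then
 $\|\varphi\|_{C^2(\overline B(y,\Lambda))}\lesssim\|\varphi\|_{B'}$ for all
 $\varphi\in\Y+\cP_1$.
\item[(ii)] Let $\tn\cdot\tn$ be a fixed norm on $\Y$. If $r(y)<2\Lambda$ and $y_3=0$, then
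 \[
 \tn\varphi\tn\sim\|\varphi\|_{C^2(B')}\sim\min_{\ell\in\cP_1}\|\varphi-\ell\|_{B'}
 \qquad\text{for all }\varphi\in\Y .
 \]
\end{itemize}
\end{lemma}
\begin{proof}
(i) After a rotation and a translation, $y=e_1/\epsilon$ with $0<\epsilon\le1/(2\Lambda)$.
Let $\mathcal X$ be the space $\Y+\cP_1$ on $B(e_1,1)$. By dilation invariance, the functions
to be estimated are, in the variable $\zeta=x-y$, the functions
$\varphi(e_1+\epsilon\zeta)$ with $\varphi\in\mathcal X$. Filter $\mathcal X$ by the order of
vanishing at $e_1$. This gives a basis $(\varphi_j)$ whose lowest order Taylor terms $P_j$ at
$e_1$, homogeneous of degree $d_j$, are linearly independent. Put
\[
 \varphi_{j,\epsilon}(\zeta)=\epsilon^{-d_j}\varphi_j(e_1+\epsilon\zeta)\quad(\epsilon>0),
 \qquad\varphi_{j,0}=P_j .
\]
These functions depend continuously on $\epsilon\in[0,1/(2\Lambda)]$ in
$C^2(\overline B(0,\Lambda))$. For each $\epsilon$ they are analytic and linearly independent,
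hence independent on every ball. For $\varphi=\sum_jt_j\varphi_{j,\epsilon}$, the $L^2$ norm
on $B'-y$ is thus a positive continuous function of $\epsilon$, of the center and radius of
the ball, and of the unit vector $t$. These parameters range over a compact set. So
$\|\varphi\|_{C^2}\lesssim|t|\lesssim\|\varphi\|_{B'-y}$.

(ii) The balls that occur form a compact family that stays away from $S$. This gives
$\|\varphi\|_{C^2(B')}\lesssim\tn\varphi\tn$. The minimum is continuous in $(B',\varphi)$ and
positive for $\varphi\ne0$. By compactness it is $\gtrsim\tn\varphi\tn$, and it is clearly
$\lesssim\|\varphi\|_{C^2(B')}$.
\end{proof}

In both cases, the lemma and Poincar\'e's inequality imply the following. If $h=1$, if
$B',B''$ are admissible for the same point, and if $\varphi\in\Y$ and $n\in\{0,1\}$, then
\begin{equation}\label{eq:doubling}
 \min_{\ell\in\cP_n}\|\varphi-\ell\|_{C^2(B'')}
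 \lesssim\min_{\ell\in\cP_n}\|\varphi-\ell\|_{B'}
 \lesssim\|\nabla^{n+1}\varphi\|_{B'} .
\end{equation}

We now introduce the local norms. Let $B_y$ be the closed ball of radius $h$ with center $y$
if $r(y)\ge2h$, and with center $(2h,0,y_3)$ otherwise. It is admissible for $y$, and it need
not lie in $D$. For $f\in\F$ and $a\in\cA$ define
\[
 |f|_y=\|\nabla f\|_{B_y},\qquad
 \|a\|_y^2=\frac1{|B_y|}\int_{B_y}|a(\xi)|_y^2\,d\xi,\qquad
 [a]_y=h\,\|\nabla^2a^\flat\|_{B_y}.
\]
The first two are norms and the third is a seminorm. All three scale under dilations like
$\|\nabla u\|_T$, so we can take $h=1$ in the proofs of this section. Since $a$ is affine,
\begin{equation}\label{eq:vertex}
 \|a\|_y\sim\sum_{x_i\in T}|a(x_i)|_y\qquad
 \text{if }\operatorname{dist}(T,y)\le\Lambda h .
\end{equation}

\begin{lemma}\label{lem:norms}
For $y\in\R^d$, $f\in\F$ and $a\in\cA$ the following holds.
\begin{itemize}
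\item[(a)] If $|y-y'|\le\Lambda h$, then $|f|_y\sim|f|_{y'}$, $\|a\|_y\sim\|a\|_{y'}$ and
 $[a]_y\sim[a]_{y'}$.
\item[(b)] $[a]_y\lesssim\|a\|_y$.
\item[(c)] If $a(\xi)=\ell(\xi)f$, where $\ell\in\cP_1$ has a zero in
 $\overline B(y,\Lambda h)$, then $\|a\|_y\lesssim[a]_y$.
\item[(d)] Let $d=3$, $|z-y_3|\le\Lambda h$ and $a^z(\xi)=a(\xi_1,\xi_2,z)$. Then
 $\|a-a^z\|_y\lesssim[a]_y$.
\end{itemize}
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:scale} and \eqref{eq:doubling} with $\Lambda+5$ in place of $\Lambda$.

(a) For $|\cdot|$ and $[\,\cdot\,]$ use \eqref{eq:doubling} with $n=0$ and $n=1$. The claim
for $\|\cdot\|$ follows, because the mean squares of an affine map over two nearby unit balls
are equivalent.

(b) Write $a(\xi)=f_0+\sum_{j=1}^d(\xi_j-\bar y_j)f_j$, where $\bar y$ is the center of $B_y$.
Then $\|a\|_y\sim\sum_{j\ge0}|f_j|_y$. By \eqref{eq:doubling} with $n=0$ we have
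$\|\nabla^2f_j\|_{B_y}\lesssim|f_j|_y$. The product rule gives the claim.

(c) We may assume $|\nabla\ell|=1$. Then $\|a\|_y\lesssim|f|_y$, and we must show
$|f|_y\lesssim[a]_y$. Consider first case (ii) of Lemma~\ref{lem:scale}, with $y_3=0$ after a
translation. The product of a nonzero $\ell$ and a nonzero $f$ is nonzero, so by compactness
$|f|_y\lesssim\tn\ell f\tn\lesssim[a]_y$.

In case (i), let $y_0$ be the given zero of $\ell$. By \eqref{eq:doubling} there is
$\tilde\ell\in\cP_1$ with $|\ell f-\tilde\ell|\lesssim[a]_y$ on $B(y_0,1)$. In particular
$|\tilde\ell|\lesssim[a]_y$ on $B(y_0,1)\cap\{\ell=0\}$. With
$t=\nabla\tilde\ell\cdot\nabla\ell$, the function $\tilde\ell-t\ell$ is constant in the
direction $\nabla\ell$, so it is bounded by $C[a]_y$ on all of $B(y_0,1)$. Hence
$|\ell\,(f-t)|\lesssim[a]_y$ on $B(y_0,1)$. This ball contains a ball of radius $1/5$ on which
$\ell\ge1/2$, and there $|f-t|\lesssim[a]_y$. Lemma~\ref{lem:scale}(i), applied to $f-t$,
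gives $|f|_y\lesssim[a]_y$.

(d) We have $a-a^z=(\xi_3-z)f$ for some $f\in\F$. The functions in $\F$ do not depend on
$x_3$, so $\partial_3a^\flat=f$. Therefore $\|a-a^z\|_y\lesssim|f|_y\le[a]_y$.
\end{proof}

For $g\in\F^{I_R}$ we define
\[
 \eta_T=\eta_T(g)=[a_T]_{y_T},\qquad y_T\text{ the barycenter of }T .
\]
The next lemma identifies $\eta_T$ with the energy of $\Psi g$ on $T$. It also shows that this
energy cannot be cancelled by a function in $V^H$, however $T$ is cut.

\begin{lemma}\label{lem:energy}
For all $g\in\F^{I_R}$, $v\in V^H$ and $T\in\mathcal T_h$,
\begin{equation}\label{eq:energy}
 h^{-1}\|\Psi g\|_T+\|\nabla\Psi g\|_T\lesssim\eta_T\lesssim\|\nabla(v+\Psi g)\|_T .
\end{equation}
Moreover, $\|\psi_i(f)\|_1\sim|f|_{x_i}$ for $i\in I_R$ and $f\in\F$.
\end{lemma}
\begin{proof}
Put $\varphi=a_T^\flat$. By shape regularity, $T$ contains a ball $B'$ whose radius and whose
distance from the plane $\{x_2=0\}$ are $\gtrsim1$. We fix $\Lambda$ such that $B'$ is
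admissible for $y_T$. On $B'$ the function $v$ is affine and the $\sigma_i$ are constant. By
\eqref{eq:PsiT}, $v+\Psi g-\varphi$ is affine on $B'$. Thus \eqref{eq:doubling} and
Poincar\'e's inequality give
\[
 \eta_T\lesssim\min_{\ell\in\cP_1}\|\varphi-\ell\|_{B'}\lesssim\|\nabla(v+\Psi g)\|_{B'} .
\]

For the first inequality, let $r(y_T)<2\Lambda$ and translate along $S$ so that $(y_T)_3=0$.
By \eqref{eq:PsiT} and (F3) the left-hand side of \eqref{eq:energy} is
$\lesssim\tn\varphi\tn$, and $\tn\varphi\tn\lesssim\eta_T$ by Lemma~\ref{lem:scale}(ii) and
\eqref{eq:doubling}. Now let $r(y_T)\ge2\Lambda$. If $T$ meets $\Gamma$, all its vertices
belong to $I_\Gamma$. Let $\tilde\varphi$ be an analytic branch of $\varphi$ on $T$. On each
component of $T\setminus\Gamma$ we have $\varphi=s\tilde\varphi$ with a sign $s$, and
$\sigma_i\varphi(x_i)=s\tilde\varphi(x_i)$ by (F1). Hence
\[
 \Psi g=s\,(\tilde\varphi-I_T\tilde\varphi),
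\]
where $I_T$ denotes linear interpolation. The $C^1(T)$ norm of
$\tilde\varphi-I_T\tilde\varphi$ is
$\lesssim\min_{\ell\in\cP_1}\|\tilde\varphi-\ell\|_{C^1(T)}$, and this is $\lesssim\eta_T$ by
\eqref{eq:doubling} with $B''=\overline B(y_T,\Lambda)$.

Finally, let $g$ have the single nonzero entry $g_i=f$. For $T\subset\omega_i$ we have
$a_T=\lambda_if$, so $\eta_T\sim\|a_T\|_{y_T}\sim|f|_{x_i}$ by Lemma~\ref{lem:norms} and
\eqref{eq:vertex}. The last claim now follows from \eqref{eq:energy}.
\end{proof}

The numbers $\eta_T$ do not control the maps $a_T$ themselves, cf.\ Remark~\ref{rem:kernel}.
They do control their differences, and this is the central estimate of the paper.

\begin{lemma}\label{lem:chain}
Let $g\in\F^{I_R}$ and let $T,T'$ have distance at most $\Lambda h$ from $y$. Then
\[
 \|a_T-a_{T'}\|_y\lesssim\mu(y),\qquad\text{where}\quad
 \mu(y)^2=\sum_{\operatorname{dist}(T'',y)\le(\Lambda+1)h}\eta_{T''}^2 .
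\]
\end{lemma}
\begin{proof}
Suppose that $T$ and $T'$ share a facet. The affine map $a_T-a_{T'}$ vanishes on it, so
$a_T-a_{T'}=\ell f$ with $f\in\F$ and with $\ell\in\cP_1$ vanishing on the facet. By
Lemma~\ref{lem:norms}(c) and (a),
\[
 \|a_T-a_{T'}\|_y\lesssim[a_T-a_{T'}]_y\lesssim\eta_T+\eta_{T'} .
\]
In general, join interior points of $T$ and $T'$ by a segment that avoids all faces of
codimension two. It lies in $D$ and in $\overline B(y,(\Lambda+1)h)$, and it passes through a
bounded number of simplices. Apply the first case to each consecutive pair.
\end{proof}

\section{Stable subspace splittings}\label{sec:split}
We first separate the two blocks. The result is the counterpart for cracks of the splitting
theorem in \cite{GR}.

\begin{theorem}\label{thm:split}
For all $v\in V^H$ and $g\in\F^{I_R}$,
\begin{equation}\label{eq:split}
 \|v+\Psi g\|_1^2\sim\|v\|_1^2+\|\Psi g\|_1^2,\qquad
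 \|\Psi g\|_1^2\sim\sum_T\eta_T^2 .
\end{equation}
In particular $V_h=V^H\oplus W$. The map $\Psi$ is injective.
\end{theorem}
\begin{proof}
Summation of \eqref{eq:energy} gives
$\|\Psi g\|_1^2\lesssim\sum_T\eta_T^2\lesssim\|v+\Psi g\|_1^2$. Both equivalences follow, by
the triangle inequality and by taking $v=0$. If $\Psi g=0$, all $\eta_T$ vanish, and all $a_T$
coincide by Lemma~\ref{lem:chain}. A simplex that contains a point with $r=R+2h$ has no vertex
in $I_R$. Hence all $a_T$ are zero.
\end{proof}

\subsection{The enrichment block}
Let $K=\lfloor R/h\rfloor\ge2$. Let $M$ be the least power of two with $M\ge K$, and $J$ the
least power of two with $J\ge\max\{1,L/h\}$; for $d=2$ put $J=1$. The polar grid consists of
the points
\[
 y_p=\Big(kh\cos\frac{2\pi m}M,\ kh\sin\frac{2\pi m}M,\ z_j\Big),\qquad
 z_j=\big(j-\tfrac12\big)\frac LJ,
\]
indexed by $p=(k,m,j)$ with $k\ge2$, $m\in\mathbb Z/M\mathbb Z$ and $1\le j\le J$. We write
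$p+e_r$, $p+e_\theta$, $p+e_z$ for the index in which $k$, $m$, $j$, respectively, is
increased by one. The points with the same $(k,j)$ form a \emph{ring}.

All rings have $M$ points. This is what makes the Fourier transform applicable, but the inner
rings are then much finer than the mesh. We compensate for this by the weights
\[
 n_k=\lceil M/k\rceil\sim M/k,\qquad 2\le k\le K .
\]
On the ring $(k,j)$, an arc of $n_k$ steps has length between $2\pi h$ and $4\pi h$.

Let $\cA'\subset\cA$ consist of the maps that do not depend on $\xi_3$. For the space
\eqref{eq:F} its dimension is $12$. The auxiliary space is
\[
 Z=\{\,c=(c_p):\ c_p\in\cA',\ c_p=0\text{ if }k>K\,\}.
\]
With $\|\cdot\|_p=\|\cdot\|_{y_p}$ and $[\,\cdot\,]_p=[\,\cdot\,]_{y_p}$, we define on $Z$ the
quadratic form
\begin{equation}\label{eq:b}
 \begin{split}
 b(c,c)&=\sum_{p:\,k\le K}\Big(n_k^{-1}Q_p(c)+n_k\|c_{p+e_\theta}-c_p\|_p^2\Big),\\
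 Q_p(c)&=[c_p]_p^2+\|c_{p+e_r}-c_p\|_p^2+\|c_{p+e_z}-c_p\|_p^2 .
 \end{split}
\end{equation}
The last term of $Q_p$ is omitted if $j=J$. The radial differences make $b$ positive definite.
For $i\in I_R$ let $p(i)$ be an index with $k\le K$ for which $y_{p(i)}$ is closest to $x_i$.
Then $|x_i-y_{p(i)}|\le6h$. The transfer operator is
\[
 \Pi:Z\to\F^{I_R},\qquad(\Pi c)_i=c_{p(i)}(x_i).
\]

\begin{lemma}\label{lem:upper}
For all $c\in Z$ we have $\|\Psi\Pi c\|_1^2\lesssim b(c,c)$.
\end{lemma}
\begin{proof}
Let $T$ have a vertex in $I_R$ and put $y=y_T$. Let $\beta_T^2$ be the part of the sum
\eqref{eq:b} that belongs to the points with $|y_p-y|\le C_0h$, where $C_0$ is a sufficiently
large fixed number. We claim that
\begin{equation}\label{eq:claim}
 [c_p]_y+\|c_p-c_{p'}\|_y\lesssim\beta_T
\end{equation}
if $y_p,y_{p'}$ lie within a fixed multiple of $h$ from $y$. All points used below have this
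property, so Lemma~\ref{lem:norms}(a) allows us to take all norms at $y$.

Two such points on the same ring are joined by $O(n_k)$ angular steps along the shorter arc.
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ring}
 \|c_p-c_{p'}\|_y^2\lesssim n_k\sum_{q\text{ on the arc}}\|c_{q+e_\theta}-c_q\|_q^2
 \lesssim\beta_T^2 .
\end{equation}
On rings with $k>K$ the left-hand side is zero. Next let $p$ have $k\le K$. Among the $n_k$
indices $p+se_\theta$, $0\le s<n_k$, there is an index $q$ for which $Q_q(c)$ is at most the
mean value over these indices. Thus $Q_q(c)\le\beta_T^2$. We apply \eqref{eq:ring} to the
pairs $(p,q)$, $(p+e_r,q+e_r)$ and $(p+e_z,q+e_z)$, and use Lemma~\ref{lem:norms}(b). This
gives $Q_p(c)\lesssim\beta_T^2$. Any two of the points in \eqref{eq:claim} are joined by a
bounded number of radial and axial steps, followed by a move within one ring. This proves the
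claim.

Let $g=\Pi c$. If a vertex $x_i$ of $T$ is not in $I_R$, choose an index $p(i)$ with $k=K+1$
and $|x_i-y_{p(i)}|\lesssim h$. Then $g_i=c_{p(i)}(x_i)$ at all vertices of $T$. Let $p$ be one
of these indices. The map $a_T-c_p$ has the vertex values $(c_{p(i)}-c_p)(x_i)$. By
\eqref{eq:vertex} and \eqref{eq:claim}, $\|a_T-c_p\|_y\lesssim\beta_T$, and therefore
\[
 \eta_T\lesssim[c_p]_y+\|a_T-c_p\|_y\lesssim\beta_T .
\]
Each term of \eqref{eq:b} occurs in a bounded number of the $\beta_T^2$. Now use
\eqref{eq:split}.
\end{proof}

\begin{lemma}\label{lem:lift}
For every $g\in\F^{I_R}$ there is $c\in Z$ with
\[
 b(c,c)+\sum_{i\in I_R}|g_i-(\Pi c)_i|_{x_i}^2\lesssim\sum_T\eta_T(g)^2 .
\]
\end{lemma}
\begin{proof}
For $p=(k,m,j)$ with $k\le K$, choose a simplex $T(p)$ that contains $y_p$. Let
$\bar c_p\in\cA'$ be the map $a_{T(p)}$ with $\xi_3$ frozen at $z_j$. We average these maps
along the rings:
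\[
 c_p=\frac1{n_k}\sum_{s=0}^{n_k-1}\bar c_{p+se_\theta}\quad(k\le K),\qquad c_p=0\quad(k>K).
\]
Fix $p$ with $k\le K$. Let $\mu_p=\mu(y_p)$ be as in Lemma~\ref{lem:chain} with $\Lambda=20$,
and let $T$ be any simplex within distance $20h$ of $y_p$. By Lemma~\ref{lem:chain} and
Lemma~\ref{lem:norms}(d),
\begin{equation}\label{eq:cbar}
 \|\bar c_q-a_T\|_p\lesssim\mu_p\qquad\text{whenever $\bar c_q$ is defined and }
 |y_q-y_p|\le20h .
\end{equation}
It follows that
\begin{equation}\label{eq:cq}
 \|c_q-a_T\|_p\lesssim\mu_p\qquad\text{for }q\in\{p,\ p+e_r,\ p+e_z\}.
\end{equation}
Indeed, if the radial index of $q$ is at most $K$, then $c_q$ is a mean of maps that satisfy
\eqref{eq:cbar}. If it is $K+1$, then $c_q=0$. In this case a point of $D$ with $r=R+2h$ lies
within distance $3h$ of $y_p$. A simplex $T'$ that contains it has $a_{T'}=0$, and
Lemma~\ref{lem:chain} applies.

From \eqref{eq:cq} and Lemma~\ref{lem:norms}(a),(b) we obtain $Q_p(c)\lesssim\mu_p^2$. The
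angular difference telescopes, so \eqref{eq:cbar} gives
\[
 \|c_{p+e_\theta}-c_p\|_p=n_k^{-1}\|\bar c_{p+n_ke_\theta}-\bar c_p\|_p
 \lesssim n_k^{-1}\mu_p .
\]
Hence $b(c,c)\lesssim\sum_pn_k^{-1}\mu_p^2$. A given $\eta_T^2$ contributes to $\mu_p^2$ on a
bounded number of rings, and on each of them for $O(n_k)$ points. This proves
$b(c,c)\lesssim\sum_T\eta_T^2$.

Finally, let $i\in I_R$ and let $T$ have the vertex $x_i$. Then
$g_i-(\Pi c)_i=(a_T-c_{p(i)})(x_i)$. By \eqref{eq:vertex} and \eqref{eq:cq}, its norm
$|\cdot|_{x_i}$ is $\lesssim\mu_{p(i)}$. Each $\eta_T^2$ contributes to $\mu_{p(i)}^2$ for a
bounded number of nodes $i$, and the proof is complete.
\end{proof}

\begin{theorem}\label{thm:W}
For all $g\in\F^{I_R}$,
\[
 \|\Psi g\|_1^2\sim\min_{c\in Z}\Big(b(c,c)+\sum_{i\in I_R}
 \big\|\psi_i\big(g_i-(\Pi c)_i\big)\big\|_1^2\Big).
\]
\end{theorem}
\begin{proof}
For any $c$ we have $\Psi g=\Psi\Pi c+\sum_i\psi_i(g_i-(\Pi c)_i)$. The estimate $\lesssim$
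follows from Lemma~\ref{lem:upper} and the finite overlap of the supports $\omega_i$. For the
converse take $c$ from Lemma~\ref{lem:lift}, and use $\|\psi_i(f)\|_1\sim|f|_{x_i}$ and
\eqref{eq:split}.
\end{proof}

\subsection{The piecewise linear block}
We reduce $V^H$ to two conforming spaces on the uncracked domain $D$:
\[
 X_1=\operatorname{span}\{\lambda_i\},\qquad
 X_2=\operatorname{span}\{\lambda_i:\ \omega_i\cap\Sigma=\emptyset\}.
\]
Let $E_1v=v$ and $E_2v=\chi^-v$, where $\chi^-$ is the indicator function of $D^-$. If
$\omega_i\cap\Sigma=\emptyset$, then $\chi^-\lambda_i$ is one of the functions $0$,
$\lambda_i$, $\lambda_i^\Gamma$, $\lambda_i-\lambda_i^\Gamma$. Hence $E_l$ maps $X_l$ into
$V^H$, and $\|E_lv\|_1\le\|v\|_{H^1(D)}$ for $l=1,2$.

\begin{lemma}\label{lem:VH}
For all $v\in V^H$,
\[
 \|v\|_1^2\sim\min\Big(\|v_1\|_{H^1(D)}^2+\|v_2\|_{H^1(D)}^2+\sum_i\|\alpha_i\lambda_i\|_1^2
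 +\sum_{i\in I_\Gamma}\|\gamma_i\lambda_i^\Gamma\|_1^2\Big),
\]
where the minimum is taken over all representations
$v=E_1v_1+E_2v_2+\sum_i\alpha_i\lambda_i+\sum_i\gamma_i\lambda_i^\Gamma$ with $v_l\in X_l$
and $\alpha_i,\gamma_i\in\R$.
\end{lemma}
\begin{proof}
The estimate $\lesssim$ follows from the triangle inequality and finite overlap. For the
converse we use bounded extension operators from $H^1(D^\pm)$ to $H^1(D)$. Let $U_1$ extend
$v|_{D^+}$ and let $U_2$ extend $(v-U_1)|_{D^-}$. Then $v=U_1+\chi^-U_2$ and
$\|U_l\|_{H^1(D)}\lesssim\|v\|_1$. Since $v$ does not jump across $\Sigma$, the trace of $U_2$
on $\Sigma$ is zero.

Define $v_l\in X_l$ by taking as coefficient of each $\lambda_i\in X_l$ the mean of $U_l$ over
$\omega_i$. If $\omega_i$ meets $\Sigma$, the convex set $N_i=B(x_i,2h)\cap D$ contains a part
of $\Sigma$ of measure $\gtrsim h^{d-1}$. Friedrichs' inequality then gives
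$\|U_2\|_{N_i}\lesssim h\|\nabla U_2\|_{N_i}$. So the usual estimates for Cl\'ement
interpolation hold for both $l=1$ and $l=2$:
\[
 \|v_l\|_{H^1(D)}+h^{-1}\|U_l-v_l\|_D\lesssim\|U_l\|_{H^1(D)} .
\]
The remainder $e=v-E_1v_1-E_2v_2\in V^H$ therefore satisfies
$h^{-1}\|e\|_\Omega+\|\nabla e\|_\Omega\lesssim\|v\|_1$.

Write $e=\sum_i\alpha_i\lambda_i+e^\Gamma$ with $e^\Gamma=\sum_i\gamma_i\lambda_i^\Gamma$.
Then $\alpha_i=e(x_i)$. Let $D_i$ be the half $D^\pm$ whose closure contains $x_i$. The
support $\omega_i$ contains $B(x_i,\delta h)\cap D$ for a fixed $\delta>0$, so
$|T\cap D_i|\gtrsim h^d$ for some $T\subset\omega_i$. The convex set $T\cap D_i$ then contains
a ball of radius $\gtrsim h$. On this set $e$ is affine, with the value $\alpha_i$ at $x_i$.
Hence $h^d\alpha_i^2\lesssim\|e\|_T^2$, and
\[
 \sum_i\|\alpha_i\lambda_i\|_1^2\lesssim h^{-2}\|e\|_\Omega^2\lesssim\|v\|_1^2,\qquad
 \|\nabla e^\Gamma\|_\Omega\lesssim\|v\|_1 .
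\]
On a nonempty piece $T\cap D^\pm$, each $\lambda_i^\Gamma$ is either zero or equal to
$\lambda_i$. The second case occurs only for vertices of $T$ in the opposite half, and there
are at most $d$ of those. Any $d$ of the vectors $h\nabla\lambda_i|_T$ are uniformly linearly
independent. Thus, pointwise and regardless of the size of the piece,
\[
 \sum_i\gamma_i^2\big(|\nabla\lambda_i^\Gamma|^2+|\lambda_i^\Gamma|^2\big)
 \lesssim|\nabla e^\Gamma|^2 .
\]
Integration over $\Omega$ completes the proof.
\end{proof}

\section{An optimal preconditioner}\label{sec:prec}
Let $\bB_1,\bB_2$ be symmetric positive definite matrices that are uniformly spectrally
equivalent to the $H^1(D)$ Gram matrices of $X_1$ and $X_2$. These are standard conforming
problems, cf.\ Remark~\ref{rem:mg}. Let $\bB$, $\boldsymbol\Pi$ and $\bE_l$ be the matrices of
$b$, $\Pi$ and $E_l$. Let $\bD_0$ be the diagonal of $\bA_0$, and let $\bD_1$ be the block
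diagonal part of $\bA_1$ with one block per node, of size $4\times4$ for the space
\eqref{eq:F}. We define $\bP=\operatorname{blockdiag}(\bP_0,\bP_1)$ by
\begin{equation}\label{eq:P}
 \bP_0^{-1}=\bD_0^{-1}+\bE_1\bB_1^{-1}\bE_1^T+\bE_2\bB_2^{-1}\bE_2^T,\qquad
 \bP_1^{-1}=\bD_1^{-1}+\boldsymbol\Pi\,\bB^{-1}\boldsymbol\Pi^T .
\end{equation}
The number of enriched nodes is $N_R=|I_R|\sim KMJ$.

\begin{lemma}\label{lem:fft}
A linear system with the matrix $\bB$ can be solved in $O(N_R\log N_R)$ operations.
\end{lemma}
\begin{proof}
Let $O$ be the rotation about $S$ by the angle $2\pi/M$. Define
$(\tau f)(r,\theta)=f(r,\theta-2\pi/M)$ on $\F$ and $(\tau a)(\xi)=\tau(a(O^{-1}\xi))$ on
$\cA'$. By (F1) and (F2),
\[
 \tau^M=-I,\qquad\|\tau a\|_{Oy}=\|a\|_y,\qquad[\tau a]_{Oy}=[a]_y\qquad(r(y)\ge2h).
\]
On $\cA'$ these norms do not depend on $y_3$. Write $\|\cdot\|_{(k)}$ and
$[\,\cdot\,]_{(k)}$ for the norms at the point $(kh,0,0)$, extended to complex coefficients.
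Substitute $c_{k,m,j}=\tau^m\tilde c_{k,m,j}$, so that
$\tilde c_{k,m+M,j}=-\tilde c_{k,m,j}$. Then all terms of \eqref{eq:b} are expressed by these
norms, and the angular difference becomes
$\|\tau\tilde c_{k,m+1,j}-\tilde c_{k,m,j}\|_{(k)}$. We expand $\tilde c_{k,\cdot,\cdot}$ in
the orthonormal basis obtained by normalizing
\[
 \zeta_\nu^{\,m}\cos\frac{\pi l(j-\frac12)}J,\qquad
 \zeta_\nu=e^{\mathrm i\pi(2\nu+1)/M},\qquad0\le\nu<M,\quad0\le l<J .
\]
The cosines are the eigenvectors of the second difference operator with free ends, with
eigenvalues $s_l=4\sin^2(\pi l/(2J))$. Hence $b$ is the sum over $(\nu,l)$ of the forms
\[
 \sum_{k=2}^K\Big(n_k^{-1}\big([\hat c_k]_{(k)}^2+\|\hat c_{k+1}-\hat c_k\|_{(k)}^2
 +s_l\|\hat c_k\|_{(k)}^2\big)+n_k\|\zeta_\nu\tau\hat c_k-\hat c_k\|_{(k)}^2\Big),
\]
where $\hat c_k=\hat c_{k,\nu,l}$ are the expansion coefficients and $\hat c_{K+1}=0$. Each of
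these $MJ$ forms has a Hermitian positive definite block tridiagonal matrix, with $K-1$
diagonal blocks of size $3\dim\F$. Block Cholesky factorization solves each system in $O(K)$
operations. The Fourier and cosine transforms cost $O(KMJ\log(MJ))$ operations.
\end{proof}

The setup requires only the $2(K-1)$ small Gram matrices of $\|\cdot\|_{(k)}$ and
$[\,\cdot\,]_{(k)}$. They depend on $h$ and $\F$, but not otherwise on the mesh. We can now
state the main result.

\begin{theorem}\label{thm:main}
The preconditioner \eqref{eq:P} satisfies $\bx^T\bP\bx\sim\bx^T\bA\bx$ for all $\bx$.
Consequently, if $\bP$ is applied to each displacement component, the preconditioned XFEM
stiffness matrix of \eqref{eq:elast} has a spectral condition number that is bounded
independently of $h$, of $R$ and of the position of the crack in the mesh. One application of
$\bP^{-1}$ requires one application of each of $\bB_1^{-1}$ and $\bB_2^{-1}$, and
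$O(N+N_R\log N_R)$ further operations, where $N=\dim V_h$.
\end{theorem}
\begin{proof}
We use the basic identity of additive subspace correction \cite{Nep,Xu}. If the matrices
$\mathbf C_s$ are symmetric positive definite and
$\mathbf C^{-1}=\sum_s\mathbf R_s\mathbf C_s^{-1}\mathbf R_s^T$ is invertible, then
\begin{equation}\label{eq:asm}
 \bx^T\mathbf C\bx=\min\Big\{\sum_s\bx_s^T\mathbf C_s\bx_s:\ \sum_s\mathbf R_s\bx_s=\bx\Big\}.
\end{equation}
With this identity, Lemma~\ref{lem:VH} gives $\bP_0\sim\bA_0$ and Theorem~\ref{thm:W} gives
$\bP_1\sim\bA_1$. By Theorem~\ref{thm:split}, $\bA\sim\operatorname{blockdiag}(\bA_0,\bA_1)$.
The statement for elasticity follows from $A(u,u)\sim\|u\|_1^2$, with constants that also
depend on $\mathbb C$ and $\rho$. The matrices $\bD_0,\bD_1,\bE_1,\bE_2,\boldsymbol\Pi$ have
$O(N)$ nonzero entries, and Lemma~\ref{lem:fft} bounds the remaining work.
\end{proof}

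\begin{remark}\label{rem:mg}
Neither $X_1$ nor $X_2$ involves cut elements or enrichment. The first is the usual linear
finite element space on $D$, and the second has a homogeneous Dirichlet condition along the
ligament. Multilevel preconditioners of cost $O(N)$ can be used for both. If $\mathcal T_h$
comes without a hierarchy, the auxiliary space method \cite{Xu} transfers the two problems to
uniformly refined meshes that resolve $\Sigma$, where the preconditioner of \cite{BPX}
applies. With this choice, the conjugate gradient method reduces the energy error by a factor
$\epsilon\le1/2$ in $O(N\log N\,|\log\epsilon|)$ operations.
\end{remark}

\section{A lower bound for local preconditioners}\label{sec:lower}
For CutFEM interface problems, diagonal scaling of the correction block is sufficient
\cite{GR}. We show that for cracks the polar term in \eqref{eq:P} can neither be dropped nor
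be replaced by larger local blocks. This holds even if the whole block $V^H$ is solved exactly.

\begin{proposition}\label{prop:lower}
Let $\F$ be given by \eqref{eq:F}. Let $I_1,\dots,I_n\subset I_R$ be sets of nodes of diameter
at most $\Lambda h$, such that each node belongs to at most $\Lambda$ of them. Let
\[
 V_s\subset V^H+\{\Psi g:\ g_i=0\text{ for }i\notin I_s\},\qquad s=1,\dots,n,
\]
be subspaces that together with $V_0=V^H$ span $V_h$. Then the additive Schwarz method for
$\bA$ with exact solves in $V_0,\dots,V_n$ has a condition number $\gtrsim(R/h)^2$.
\end{proposition}
\begin{proof}
We may assume that $R/h$ is large. The preconditioned operator is a sum of orthogonal
projections, so its largest eigenvalue is at least one. By \eqref{eq:asm}, it suffices to find
$u\ne0$ such that $\|u\|_1^2\lesssim(h/R)^2\sum_s\|u_s\|_1^2$ for every decomposition
$u=\sum_su_s$ with $u_s\in V_s$.

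With $a^*$ from \eqref{eq:astar} and $\vartheta(x)=\max\{0,1-r(x)/R\}$, take
$g_i=\vartheta(x_i)a^*(x_i)$ and $u=\Psi g$. Direct differentiation gives
$|a^*(\xi)|_\xi^2\lesssim h^dR$ for $r(\xi)\le R+h$. Let $T$ have a vertex in $I_R$. The map
$a_T-\vartheta(y_T)a^*$ has the vertex values $(\vartheta(x_i)-\vartheta(y_T))a^*(x_i)$, and
$[a^*]_{y_T}=0$. By Lemma~\ref{lem:norms} and \eqref{eq:vertex},
$\eta_T^2\lesssim(h/R)^2h^dR$. Hence
\begin{equation}\label{eq:small}
 \|u\|_1^2\lesssim(h/R)^2\,h^dR\,N_R .
\end{equation}
The gradient of $a^*(\xi)$ at the point $x=\xi$ has modulus $\sqrt r\,|\cos(\theta/2)|$. By
\eqref{eq:doubling} we get $|g_i|_{x_i}^2\gtrsim h^dR$ at all nodes with $R/4\le r\le R/2$ and
$|\theta|\le\pi/2$. These nodes are a fixed fraction of $I_R$, so
\begin{equation}\label{eq:large}
 \sum_{i\in I_R}|g_i|_{x_i}^2\gtrsim h^dR\,N_R .
\end{equation}

Now let $u=\sum_su_s$, and write $u_s=v_s+\Psi g^s$ with $v_s\in V^H$, $g^0=0$, and $g^s$
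supported in $I_s$. Theorem~\ref{thm:split} implies $g=\sum_sg^s$. Within distance
$(\Lambda+2)h$ of each node of $I_s$ there is a simplex with no vertex in $I_s$, and the
affine map of $g^s$ on that simplex is zero. Lemma~\ref{lem:chain}, \eqref{eq:vertex} and
\eqref{eq:energy} therefore give
\[
 \sum_{i\in I_s}|g_i^s|_{x_i}^2\lesssim\sum_T\eta_T(g^s)^2\lesssim\|u_s\|_1^2 .
\]
Each node lies in at most $\Lambda$ sets, so
$\sum_i|g_i|_{x_i}^2\lesssim\sum_s\|u_s\|_1^2$. Together with \eqref{eq:small} and
\eqref{eq:large} this proves the claim.
\end{proof}

\begin{remark}
The fast solver relies on the symmetries of $\F$. Curved fronts, enrichment spaces that are
not rotation invariant, higher order elements and locally refined meshes are not covered here.
The constants for elasticity depend on the material and are not uniform in the incompressible
limit. All statements assume exact integration and exact arithmetic; we have not analyzed
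rounding errors and report no numerical experiments.
\end{remark}

\end{document}
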